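\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\def\R{\mathbb{R}}
\def\sX{\mathsf{X}}
\def\sH{\mathsf{H}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\def\U{\mathcal{U}}
\def\cS{\mathcal{S}}
\def\bS{\mathbf{S}}
\allowdisplaybreaks

\title{Optimal Zero Delay Coding of Markov Sources Has No Finite-Letter Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood, Linder, and Y\"uksel asked for a single-letter characterization of the least average distortion with which a finite Markov source can be coded at a fixed rate without delay. We show that there is none, even for Hamming distortion and positive transition matrices. For a source with $n$ symbols and a channel with $M$ symbols, a formula involving finitely many letters and auxiliary variables of bounded cardinality exists only in the trivial cases $M=1$ and $M\ge n$. The failure is not confined to exceptional sources: on a nonempty open set of transition matrices, every such formula gives the wrong value almost everywhere. Moreover, for one fixed source alphabet and a rate of one bit per sample, it is undecidable whether the optimum is rational and attained by a two-state code, or transcendental and attained by no finite state code. The proofs rest on a criterion that solves the coding problem exactly for a large class of sources. The nonexistence result extends to noisy channels with or without feedback.
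\end{abstract}

\emph{Keywords:} Zero delay source coding, real time coding, Markov sources, single-letter characterization, finite state codes, undecidability.

\section{Introduction}

We study the smallest distortion with which a finite Markov source can be reproduced from a fixed rate description when no delay is allowed. The structure of optimal codes is well understood. Our subject is their performance.

\subsection{Zero Delay Coding and Finite-Letter Formulas}

Let $\{X_t\}_{t\ge0}$ be an irreducible and aperiodic Markov chain on $\sX=\{1,\dots,n\}$, with transition matrix $P$ and invariant distribution $\pi^*$. At time $t$ a \emph{zero delay code} sends a symbol $q_t=\eta_t(X_0,\dots,X_t)\in\{1,\dots,M\}$ over a noiseless channel and outputs a reproduction $\hat X_t=\gamma_t(q_0,\dots,q_t)\in\sX$. We use Hamming distortion throughout, so negative results apply all the more to the problem with a general distortion measure. For $X_0\sim\pi^*$, the optimal distortion is
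\[
D_M(P)=\inf_{\{\eta_t,\gamma_t\}}\ \limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\Pr(\hat X_t\ne X_t).
\]
Wood, Linder, and Y\"uksel \cite{WLY} proved that this infimum does not depend on the law of $X_0$. They also proved that it is attained by a time invariant rule which selects a quantizer from the decoder's current belief. They left open the problem of finding a characterization of its value, preferably a single-letter one.

A negative answer requires a definition, and we adopt a generous one.

\begin{defn}\label{def:formula}
Fix $n$. A \emph{finite-letter formula} is a real function $F$ of an $n\times n$ matrix whose graph is described by a first order statement about real numbers. The statement may use finitely many real variables and constants, the symbols $+,\,\cdot\,,\exp,<,=$, Boolean connectives, and quantifiers over $\R$.
\end{defn}

The definition covers any expression formed from a fixed number of source letters and auxiliary random variables on fixed finite alphabets. The expression may use the invariant distribution, expectations, entropies, mutual informations, Markov chain and stationarity constraints, and nested suprema and infima. The number of letters and the cardinalities may depend on $n$ and $M$ in any way. Shannon's formula for the distortion rate function of a memoryless source is an example.

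A code is a \emph{finite state code} if its encoder and decoder are deterministic time invariant finite automata. Their states and $X_t$ then form a finite Markov chain, whose Ces\`aro limit is determined by linear algebra. Thus the average distortion of a given finite state code is a finite-letter formula with rational constants, and it is rational whenever $P$ is rational.

We call $P$ \emph{positive} if all its entries are positive. We prove the following.

\begin{itemize}
\item Whenever $n>M\ge2$, no finite-letter formula equals $D_M$ on the positive matrices (Theorem~\ref{thm:all}). In the remaining cases $D_1(P)=1-\max_x\pi^*(x)$, and $D_M(P)=0$ for $M\ge n$.

\item On a nonempty open set of sources, every finite-letter formula is wrong almost everywhere (Theorem~\ref{thm:ae}). Hence it does not help to let the formula, or its cardinality bounds, depend on the source.

\item For a fixed alphabet and $M=2$, no algorithm decides whether a finite state code is optimal, or whether $D_2(P)$ is at least a given rational number. The optimum can be transcendental for rational $P$ (Theorem~\ref{thm:undec}).
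\end{itemize}

Earlier work is reviewed next. Section~\ref{sec:exact} proves the optimality criterion and constructs sources that satisfy it. Section~\ref{sec:main} states and proves the three theorems. Section~\ref{sec:noisy} treats noisy channels, and Section~\ref{sec:concl} lists some remaining questions. The Appendix collects the facts we need from logic and number theory.

\subsection{Literature Review}

The finite horizon structure theorems are due to Witsenhausen \cite{Wit} and Walrand and Varaiya \cite{WV}. Infinite horizon versions were obtained in \cite{LY} and \cite{WLY}. Gaarder and Slepian \cite{GS} studied finite state systems for Markov sources. Memoryless quantization is optimal for memoryless sources \cite{GS}, and memoryless encoding is optimal over certain symmetric channels whose alphabet matches that of the source \cite{WV}. Recent work of Cregg, Linder, and Y\"uksel \cite{CLY} and of Cregg, Alajaji, and Y\"uksel \cite{CAY} constructs near optimal codes by belief quantization and by sliding windows. To our knowledge, the characterization problem of \cite{WLY} has remained open.

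Negative results of a related kind are known for finite state channels. Their capacity can be uncomputable \cite{EP,BSP}, also with feedback \cite{GBSP}. Agarwal \cite{Aga} deduced from \cite{EP} that a certain type of finite-letter formula cannot exist. An exact threshold problem for feedback capacity is considered in \cite{Maj}, and Li \cite{Li} discusses definitions of single-letter characterizations. Arguments based on uncomputability are not available here, because $D_M(P)$ can be computed to any precision (Proposition~\ref{prop:basic}). We use instead the o-minimality of the real exponential field \cite{Wil}, which has been applied to entropic expressions for other purposes, e.g., in \cite{ZAS}.

Threshold problems are undecidable for partially observed Markov decision processes \cite{MHC} and for the total variation distance of hidden Markov models \cite{Kie}; the latter distance can also be irrational \cite{CK}. These results do not transfer directly. In zero delay coding the source is uncontrolled, the encoder sees its state, and every partition of the alphabet is an admissible observation. Under Hamming distortion the immediate cost does not even determine the cells of all but $M$ symbols. The main work is to prove that a prescribed partition is nevertheless exactly optimal.

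Several ingredients are borrowed. Turakainen \cite{Tur} showed how to turn weighted automata into stochastic ones, and the encoding of Diophantine equations by such automata is classical \cite{SS}. The stationary law of a hidden Markov filter goes back to Blackwell \cite{Bla}. Its singularity has been proved in other settings by comparing entropy with contraction \cite{BPS}. Similarity transformations of hidden Markov models appear in \cite{IAK}. The covering argument in Lemma~\ref{lem:support} follows the blender construction of Bonatti and D\'iaz \cite{BD}.

\section{The Finite Horizon Problem and Exactly Solvable Sources}\label{sec:exact}

\subsection{The Finite Horizon Problem}

For a nonnegative row vector $u$ on $\sX$, let $|u|$ be its total mass and let $u_C$ be the vector that agrees with $u$ on $C$ and vanishes elsewhere. The unit vectors are $e_x$. A \emph{quantizer} $Q$ is a partition of $\sX$ into at most $M$ cells. With the best decoder, its distortion is
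\[
c(u,Q)=|u|-\sum_{C\in Q}\max_{x\in C}u(x).
\]
Let $V_T(u)$ be $|u|$ times the least expected number of errors in $T$ letters when the first letter has law $u/|u|$. By \cite{WV} (see \cite[Proposition~1]{WLY}), $V_0=0$ and
\begin{equation}\label{eq:dp}
V_T(u)=\min_Q\Big\{c(u,Q)+\sum_{C\in Q}V_{T-1}(u_CP)\Big\}.
\end{equation}
As a minimum of linear functions, $V_T$ is superadditive: $V_T(u+u')\ge V_T(u)+V_T(u')$.

The next proposition is a small supplement to \cite{WLY} and uses the coupling idea of that paper.

\begin{proposition}\label{prop:basic}
For every probability vector $\pi$ we have $V_T(\pi)/T\to D_M(P)$. The function $D_M$ is continuous on the irreducible and aperiodic matrices. For rational $P$ it can be computed to any prescribed precision.
\end{proposition}

\begin{proof}
Suppose the source starts from $\pi$. Using private randomness, the encoder can run a second chain from $\pi'$, independently of the source until the two meet and equal to it afterwards. The expected meeting time is at most a constant $K=K(P)$. Feed the second chain to an optimal code for $\pi'$ and fix the randomness in the best way. This gives $V_T(\pi)\le V_T(\pi')+K$.

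Put $\underline V_T=\sum_x\pi^*(x)V_T(e_xP)$. Superadditivity, \eqref{eq:dp}, and induction on $j\ge1$ give
\[
V_{j+T}(u)\ge V_j(u)+\sum_x(uP^{j-1})(x)\,V_T(e_xP).
\]
Hence $V_{kT}(\pi^*)\ge k\underline V_T$ for all $k$. On the other hand, an optimal code of length $T$ can be repeated. Therefore
\[
\underline V_T/T\le D_M(P)\le V_T(\pi^*)/T\le(\underline V_T+K)/T ,
\]
which proves the first claim. The two bounds on $D_M(P)$ are continuous in $P$, are exactly computable for rational $P$, and converge to $D_M(P)$. So $D_M$ is both upper and lower semicontinuous, and it is computable.
\end{proof}

\subsection{An Optimality Criterion}

For a set $S$ of $M$ symbols, let $P(x,S)=\sum_{y\in S}P(x,y)$ and define
\[
d^*(x)=1-\max_{|S|=M}P(x,S),\qquad r(x,S)=1-P(x,S)-d^*(x)\ge0,
\]
\[
G(v)=\min_{|S|=M}\sum_xv(x)\,r(x,S).
\]
Here $d^*(x)$ is the least distortion when the previous symbol is known to be $x$. The function $G(v)$ is the one step penalty for knowing only its law $v$. Indeed, for every quantizer $Q$,
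\begin{equation}\label{eq:onestep}
c(vP,Q)\ge vd^*+G(v),
\end{equation}
with equality if $Q$ places the elements of a minimizing $S$ in different cells.

Partition $\sX$ into $M$ nonempty \emph{classes}. Call a class \emph{sparse} if it consists of one symbol $x$ and the row $e_xP$ has at most $M$ positive entries. The \emph{reference encoder} sends the class of the current symbol, except immediately after a sparse class, when it identifies the current symbol exactly. Thus after class $A$ it uses a family of cells $Q_A$, each contained in a class.

We impose three conditions, with constants $\epsilon\in(0,1)$ and $\zeta,p,\Delta>0$.

\begin{itemize}
\item[(A1)] If $x,x'$ are in the same class, then $P(x,y)\ge\epsilon P(x',y)$ for all $y$.
\item[(A2)] For each nonsparse class $A$ there is a family $\cS_A$ of sets, each containing exactly one symbol of every class, with two properties. First, $r(x,S)\le\zeta$ for $x\in A$ and $S\in\cS_A$. Second, for every $v$ supported on $A$, the minimum defining $G(v)$ is attained in $\cS_A$.
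\item[(A3)] If $x$ is in a nonsparse class, then $P(x,y)\ge p$ for all $y$. If $x,x'$ are in different classes, then $r(x,S)+r(x',S)\ge\Delta$ for all $S$.
\end{itemize}

Conditions (A2) and (A3) say that confusing symbols of one class is cheap, whereas confusing different classes is expensive. Condition (A1) makes the filter forget its past, by the following standard argument. Write $\kappa=1-\epsilon^2$.

\begin{lem}\label{lem:forget}
Assume (A1), and let each of $C_0,\dots,C_t$ be contained in a class. Suppose the event $\{X_1\in C_1,\dots,X_t\in C_t\}$ is possible from $C_0$. Given this event and $X_0=x\in C_0$, the law of $X_t$ has the form $(1-\kappa^t)\mu+\kappa^t\mu_x$. Here $\mu,\mu_x$ are probability vectors on $C_t$, and $\mu$ does not depend on $x$.
\end{lem}

\begin{proof}
Given the event, the process is an inhomogeneous Markov chain. Its $j$th transition is proportional to $P(x,y)b_j(y)$, $y\in C_j$, where $b_j(y)$ is the probability of the remaining constraints. Applying (A1) to the numerator and to the normalizing sum shows that each row of this transition matrix dominates $\epsilon^2$ times any other row. So the matrix equals $\epsilon^2$ times a stochastic matrix with equal rows plus $\kappa$ times a stochastic matrix. When the product of the $t$ matrices is expanded, all terms except one, of weight $\kappa^t$, have equal rows.
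\end{proof}

\begin{proposition}\label{prop:crit}
Assume (A1)--(A3) and $p\Delta\ge2\zeta/\epsilon^2$. Suppose the class of $X_0$ is known. Then the reference encoder, with maximum a posteriori decoding, minimizes the expected number of errors in $X_1,\dots,X_T$ for every $T$. In particular, its average distortion is $D_M(P)$.
\end{proposition}

\begin{proof}
Let $U_T(v)=V_T(vP)-\sum_{t<T}vP^td^*$. This function is superadditive, and \eqref{eq:dp} becomes
\begin{equation}\label{eq:dpU}
U_T(v)=\min_Q\Big\{c(vP,Q)-vd^*+\sum_{C\in Q}U_{T-1}((vP)_C)\Big\}.
\end{equation}
By \eqref{eq:onestep} and superadditivity, every $v\ge0$ satisfies
\begin{equation}\label{eq:genie}
U_T(v)\ge G(v)+\sum_y(vP)(y)\,U_{T-1}(e_y).
\end{equation}

For $v$ supported on a class $A$, the reference encoder achieves equality in \eqref{eq:onestep}. This follows from (A2) if $A$ is nonsparse, and both sides vanish if $A$ is sparse. Its excess cost $R_T(v)$ is therefore given by $R_0=0$ and
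\begin{equation}\label{eq:R}
R_T(v)=G(v)+\sum_{C\in Q_A}R_{T-1}((vP)_C).
\end{equation}
Clearly $U_T(v)\le R_T(v)$. We must prove equality.

\emph{Step 1: information within a class is worth little.} We claim that, for $v$ supported on a class,
\begin{equation}\label{eq:info}
G(v)\le\zeta|v|,\qquad R_T(v)\le\sum_xv(x)R_T(e_x)+\frac{\zeta}{\epsilon^2}|v|.
\end{equation}
The first bound follows from (A2). For the second, iterate \eqref{eq:R} to get $R_T(v)=\sum_{t<T}\sum_BG(vB)$. The inner sum runs over the possible sequences $C_1,\dots,C_t$ of reference cells, and
\[
B(x,y)=\Pr(X_1\in C_1,\dots,X_t\in C_t,\ X_t=y\mid X_0=x).
\]
Apply Lemma~\ref{lem:forget}. If $C_t$ lies in a nonsparse class, evaluate $G(vB)$ at a set provided by (A2) that is optimal for $\mu$. Together with the monotonicity of $G$, this gives
\[
G(vB)\le|vB|\big((1-\kappa^t)G(\mu)+\kappa^t\zeta\big),\qquad
\sum_xv(x)G(e_xB)\ge|vB|(1-\kappa^t)G(\mu).
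\]
For a sparse class these bounds are trivial, since $G$ vanishes there. Now \eqref{eq:info} follows from $\sum_B|vB|=|v|$ and $\sum_t\kappa^t=\epsilon^{-2}$.

\emph{Step 2: induction on $T$.} For $T\le1$ equality is clear. Let $T\ge2$, let $v$ be a probability vector on a class $A$, and put $u=vP$. If $A$ is sparse, the right side of \eqref{eq:genie} equals $R_T(v)$ by the induction hypothesis. Otherwise let $Q$ attain the minimum in \eqref{eq:dpU}. If $Q$ is the partition into classes, the induction hypothesis again gives $U_T(v)=R_T(v)$.

Any other $Q$ has a cell $C$ that meets two classes, because there are $M$ classes and at most $M$ cells. Then $G(u_C)\ge p\Delta$ by (A3). Use \eqref{eq:onestep}, apply \eqref{eq:genie} to each cell of $Q$, and use the induction hypothesis. This gives
\[
U_T(v)\ge G(v)+p\Delta+\sum_z(uP)(z)R_{T-2}(e_z).
\]
Applying \eqref{eq:R} twice and then \eqref{eq:info} gives
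\[
R_T(v)\le G(v)+\zeta+\frac{\zeta}{\epsilon^2}+\sum_z(uP)(z)R_{T-2}(e_z).
\]
Since $p\Delta\ge2\zeta/\epsilon^2$, we obtain $U_T(v)\ge R_T(v)$. The last assertion follows from Proposition~\ref{prop:basic}.
\end{proof}

\subsection{Sources with Two Classes}\label{sec:two}

Let $M=2$. We now embed a hidden process of our choice in a source that satisfies the criterion. The data are:

\begin{itemize}
\item positive stochastic matrices $\Gamma_0,\Gamma_1$ on a finite set $\sH$;
\item a probability vector $m_*$ on $\sH$ and a column vector $f\in[-1,1]^{\sH}$;
\item positive numbers $p_0,p_1$ with sum $1$, and a number $0<h\le\min(p_0,p_1)/8$.
\end{itemize}

Choose $\epsilon\in(0,1/3)$ smaller than every entry of $\Gamma_0$ and $\Gamma_1$. Put $L=\lceil1/h\rceil$ and $\delta=h^2\epsilon^3/(12L)$.

Class $A_0$ contains two \emph{heavy} symbols $\sa_0,\sa_1$, and class $A_1$ contains two heavy symbols $\sbb_+,\sbb_-$. Class $A_\tau$ also contains the \emph{light} symbols $(\tau,j,k)$ with $j\in\sH$ and $1\le k\le L$. Let $m_x=m_*$ for heavy $x$, and $m_x=e_j$ for $x=(\tau,j,k)$. For $x\in A_\sigma$ define
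\begin{equation}\label{eq:P0}
\begin{gathered}
P^\circ(x,\sa_\sigma)=3h,\qquad P^\circ(x,\sa_{1-\sigma})=h,\qquad P^\circ(x,\sbb_\pm)=2h\pm\delta\,m_xf,\\
P^\circ(x,(\tau,j,k))=(p_\tau-4h)\,(m_x\Gamma_\tau)(j)/L .
\end{gathered}
\end{equation}
This is a positive stochastic matrix, and $P^\circ(x,A_\tau)=p_\tau$ for all $x$.

Extend the source to a two sided stationary process. Let $\tau_t$ be the class of $X_t$, and let $\pi$ be the conditional law of $X_1$ given $\tau_0,\tau_{-1},\dots$. Let $g$ be the column vector equal to $\pm1$ at $\sbb_\pm$ and to $0$ elsewhere, and write $\sbb=\{\sbb_+,\sbb_-\}$.

\begin{proposition}\label{prop:two}
Every stochastic matrix $P$ in some neighborhood of $P^\circ$ satisfies (A1) with the above $\epsilon$, and
\begin{equation}\label{eq:Dtwo}
D_2(P)=1-\Pr(X_1=\sa_{\tau_0})-\tfrac12\Pr(X_1\in\sbb)-\tfrac12E|\pi g|.
\end{equation}
For $P=P^\circ$ the $\tau_t$ are i.i.d.\ with law $(p_0,p_1)$, and
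\begin{equation}\label{eq:Dm}
D_2(P^\circ)=1-5h-\delta E|m^{(0)}f|,
\end{equation}
where $m^{(t)}=E[m_{X_t}\mid\tau_t,\tau_{t-1},\dots]$. With $\rho_\tau=4h/p_\tau$, these vectors satisfy
\begin{equation}\label{eq:mrec}
m^{(t)}=\rho_{\tau_t}m_*+(1-\rho_{\tau_t})\,m^{(t-1)}\Gamma_{\tau_t}.
\end{equation}
\end{proposition}

\begin{proof}
Consider any average of the rows of $P^\circ$ indexed by $A_\sigma$. The symbol $\sa_\sigma$ has mass $3h$, the symbols $\sbb_\pm$ have masses within $\delta$ of $2h$, and every other symbol has mass at most $h$. So the best pair belongs to
\[
\cS_{A_\sigma}=\big\{\{\sa_\sigma,\sbb_+\},\{\sa_\sigma,\sbb_-\}\big\}.
\]
For $x\in A_\sigma$, these two pairs have $r(x,S)\le2\delta$, and all other pairs have $r(x,S)\ge h$. The families $\cS_{A_0}$ and $\cS_{A_1}$ are disjoint. Hence (A1)--(A3) hold with room to spare for $\zeta=3\delta$, $\Delta=h/2$, and $p=\epsilon h/L$. They therefore hold in a neighborhood of $P^\circ$. Also $p\Delta=2\zeta/\epsilon^2$.

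By Proposition~\ref{prop:crit}, it is optimal to send $\tau_t$. The decoder outputs $\sa_{\tau_{t-1}}$ if $\tau_t=0$, and the more likely of $\sbb_\pm$ if $\tau_t=1$. Stationarity and martingale convergence give \eqref{eq:Dtwo}. Equations \eqref{eq:Dm} and \eqref{eq:mrec} follow directly from \eqref{eq:P0}.
\end{proof}

\section{Main Results: Nonexistence of Formulas and Undecidability}\label{sec:main}

\subsection{Nonexistence of Finite-Letter Formulas}

The first theorem settles the question for every pair of alphabet sizes.

\begin{thm}\label{thm:all}
If $n>M\ge2$, then no finite-letter formula equals $D_M(P)$ for all positive $n\times n$ stochastic matrices $P$.
\end{thm}

The obstruction is already visible for three symbols. We will show that for $0\le\theta\le1$ and
\[
P_\theta=\frac1{200}\begin{pmatrix}51-\theta&49+\theta&100\\49-\theta&51+\theta&100\\100&100&0\end{pmatrix},
\]
the optimal distortion is exactly
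\begin{equation}\label{eq:ternary}
D_2(P_\theta)=\frac16-\frac1{600}\sum_{k=0}^\infty2^{-k}\max\Big\{50^{-k},\ \theta\sum_{j=0}^k50^{-j}\Big\}.
\end{equation}
This function has infinitely many corners, whereas a finite-letter formula has only finitely many along a line.

Theorem~\ref{thm:all} leaves open the possibility that countably many formulas together cover almost all sources. The next theorem excludes this. Openness and Lebesgue measure refer to the affine space of matrices with unit row sums.

\begin{thm}\label{thm:ae}
There are an integer $n$ and a nonempty open set $\U$ of positive $n\times n$ stochastic matrices with the following properties.
\begin{itemize}
\item[(i)] $D_2$ is not twice continuously differentiable on any nonempty open subset of $\U$.
\item[(ii)] For every finite-letter formula $F$, the set $\{P\in\U:F(P)=D_2(P)\}$ has measure zero.
\item[(iii)] For almost every $P\in\U$, the number $D_2(P)$ differs from the value at $P$ of every finite-letter formula with computable constants. In particular, no finite state code is optimal for such $P$.
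\end{itemize}
\end{thm}

By contrast, the entropy rate of a function of a Markov chain is analytic in the positive transition matrix \cite{HM}.

\medskip
\noindent\emph{Remark.} The restriction to bounded cardinalities cannot be removed, for a trivial reason. Consider all finite valued $Z$, all joint laws of $(Z,X)$, and all maps $q=Q(Z,X)$, $\hat X=\gamma(Z,q)$, $Z'=\phi(Z,q)$, with $q$ taking $M$ values. Require that $(Z',X')$ have the same law as $(Z,X)$ when $X'$ is drawn from $e_XP$. Then $D_M(P)=\inf\Pr(\hat X\ne X)$. Indeed, each such system has distortion at least $\min_\pi V_T(\pi)/T$ for all $T$, and periodic codes attain $V_T(\pi^*)/T$. This expression merely restates the optimization over codes. By Theorem~\ref{thm:ae}, its infimum is not attained for almost every $P\in\U$.

\subsection{Undecidability}

Proposition~\ref{prop:basic} shows that $D_M(P)$ can be approximated. Exact questions about it behave very differently.

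\begin{thm}\label{thm:undec}
There are an integer $n$, a code $\mathcal C$ with $M=2$, and an algorithm that maps the $i$th Turing machine to a positive rational $n\times n$ stochastic matrix $P_i$, such that the following holds. The code $\mathcal C$ has a memoryless encoder and a two-state decoder.
\begin{itemize}
\item[(i)] If the machine does not halt, then $\mathcal C$ is optimal and $D_2(P_i)$ is rational.
\item[(ii)] If the machine halts, then $D_2(P_i)$ is transcendental and no finite state code is optimal.
\end{itemize}
\end{thm}

The distortion of $\mathcal C$ is a rational number that can be computed from $P_i$. It is therefore undecidable whether $D_2(P)$ is at least a given rational number, whether a given finite state code is optimal, and whether any finite state code is optimal. Furthermore, every sound and recursively enumerable method of proving converse bounds fails to certify the optimality of $\mathcal C$ for some source for which $\mathcal C$ is optimal. Otherwise the nonhalting machines could be enumerated.

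The three proofs follow one plan. Proposition~\ref{prop:crit} fixes the encoder, so that $D_M$ becomes the mean absolute value of a linear function of a hidden Markov filter, up to elementary terms. We then choose the filter so that the law of this function has infinitely many atoms, is singular, or encodes a Diophantine equation.

\subsection{Proof of Theorem~\ref{thm:all}}

Take the classes $A=\{1,2\}\cup\{M+2,\dots,n\}$ and $\{3\},\dots,\{M+1\}$. For $3\le j\le M+1$, let row $j$ be uniform on $\{1,\dots,M+1\}\setminus\{j\}$. The singleton classes are then sparse.

Choose $b>a>c>0$ with $2a+(M-1)b+(n-M-1)c=1$. For $\theta\in[0,1]$, put $s_1=1-\theta$, $s_2=-1-\theta$, and $s_x=0$ for the other $x\in A$. For $x\in A$ and a small $\delta>0$, let
\[
P_\theta(x,1)=a+\delta s_x,\qquad P_\theta(x,2)=a-\delta s_x.
\]
The remaining entries of row $x$ are $b$ on $\{3,\dots,M+1\}$ and $c$ on $\{M+2,\dots,n\}$. The chain is irreducible and aperiodic.

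Let $\cS_A$ consist of the two sets $\{1,3,\dots,M+1\}$ and $\{2,3,\dots,M+1\}$. For small $\delta$, condition (A2) holds with $\zeta=4\delta$. When $\delta=0$, the best sets for the rows in $A$ are those in $\cS_A$, while the unique best set for row $j$ is $\{1,\dots,M+1\}\setminus\{j\}$. No set is best for two classes. Hence (A1) and (A3) hold with constants that stay bounded away from zero as $\delta\to0$, uniformly in $\theta$. Fix $\delta$ so small that Proposition~\ref{prop:crit} applies for all $\theta\in[0,1]$.

We evaluate the reference code. No error occurs after a sparse class. If the posterior $v$ is supported on $A$ and $z=\sum_xv(x)s_x$, then the next distortion is
\[
1-(M-1)b-a-\delta|z|.
\]
The next symbol is again in $A$ with probability $\alpha=1-(M-1)b$. In that case $z$ becomes
\[
\frac{(1-\theta)(a+\delta z)-(1+\theta)(a-\delta z)}{\alpha}=\lambda z-\frac{2a}{\alpha}\theta,
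\qquad\text{where }\lambda=\frac{2\delta}{\alpha}<1 .
\]
Each visit to $A$ begins with the symbol $1$ or $2$, which the decoder learns exactly. After $k$ further symbols in $A$, we thus have $z=\pm\lambda^k-\theta w_k$, where $w_0=1$ and $w_{k+1}=\lambda w_k+2a/\alpha$.

The stationary probability of the complement of $A$ is $\beta=(1-\alpha)/(1-\alpha+2/M)$. Each choice of the sign and of $k$ occurs with long run frequency $\beta\alpha^k/M$. Since $|y-y'|+|y+y'|=2\max(y,y')$ for $y,y'\ge0$, we get
\begin{equation}\label{eq:Dtheta}
D_M(P_\theta)=(1-\beta)(\alpha-a)-\frac{2\delta\beta}{M}\sum_{k=0}^\infty\alpha^k\max\{\lambda^k,\theta w_k\}.
\end{equation}
For $n=3$ and $M=2$, take $a=1/4$, $b=1/2$, and $\delta=1/200$. The criterion holds with $\epsilon=0.9$, $\zeta=0.02$, $p=0.24$, and $\Delta=1/4$, and \eqref{eq:Dtheta} becomes \eqref{eq:ternary}.

Every term of the series in \eqref{eq:Dtheta} is convex in $\theta$, so corners cannot cancel. The $k$th term has a corner at $\lambda^k/w_k$. These points are positive and tend to zero. Thus $D_M(P_\theta)$ has infinitely many points of nondifferentiability in $(0,1)$.

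Suppose a finite-letter formula $F$ agreed with $D_M$ on the positive matrices. Let $\bar P$ have all entries equal to $1/n$. By Proposition~\ref{prop:basic},
\[
D_M(P_\theta)=\lim_{t\downarrow0}F\big((1-t)P_\theta+t\bar P\big).
\]
The right side is a definable function of $\theta$. It is therefore differentiable outside a finite set, by facts (F1) and (F3) in the Appendix. This is a contradiction. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ae}}

We use the construction of Section~\ref{sec:two} with $\sH=\{+,-\}$, $f(\pm)=\pm1$, and $m_*=(1/2,1/2)$. Let $\epsilon=1/15$ and $\kappa=1-\epsilon^2$. With $H$ denoting binary entropy, choose $p_1\le1/6$ so small that
\begin{equation}\label{eq:entropy}
2^{H(3p_1)}\kappa<1 .
\end{equation}
Put $h=p_1/32$, so that $\rho_0,\rho_1\le1/8$. Define
\[
\varphi_0(z)=\tfrac23z-\tfrac1{12},\qquad\varphi_1(z)=\tfrac23z+\tfrac1{12},
\]
and determine $\Gamma_\tau$ by $(\Gamma_\tau f)(\pm)=\varphi_\tau(\pm1)/(1-\rho_\tau)$. These numbers have modulus at most $6/7$, so all entries of $\Gamma_\tau$ are at least $1/14>\epsilon$.

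The function $s(x)=m_xf$ takes the values $-1,0,1$ on each class. By \eqref{eq:P0},
\begin{equation}\label{eq:sdyn}
\sum_{y\in A_\tau}P^\circ(x,y)s(y)=p_\tau\varphi_\tau(s(x)).
\end{equation}
Moreover, on each class the row $e_xP^\circ$ is an affine function of $s(x)$.

Let $\U$ be an open neighborhood of $P^\circ$, consisting of positive matrices, on which Proposition~\ref{prop:two} holds. We also require $P(x,A_1)\le2p_1$ and $P(x,\sbb)\ge h$ for all $x$. The set $\U$ will be shrunk once more in Lemma~\ref{lem:support}. For $P\in\U$, define a random variable $Y$ and a finite measure $\nu_P$ on $\R$ by
\[
Y=-\frac{\pi g}{2\pi(\sbb)},\qquad\nu_P(\,\cdot\,)=E\big[\pi(\sbb)1_{\{Y\in\,\cdot\,\}}\big].
\]

Fix the values of $\tau_{-k},\dots,\tau_0$. On this cylinder, $\pi$ is a mixture of the laws $\pi^x$ of $X_1$ given the cylinder and $X_{-k}=x$, where $x\in A_{\tau_{-k}}$. Lemma~\ref{lem:forget} gives
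\begin{equation}\label{eq:diam}
\|\pi^x-\pi^{x'}\|_1\le2\kappa^k .
\end{equation}

\begin{lem}\label{lem:sing}
For every $P\in\U$, the measure $\nu_P$ is singular with respect to Lebesgue measure.
\end{lem}

\begin{proof}
By \eqref{eq:diam} and $\pi(\sbb)\ge h$, on each cylinder $Y$ lies in an interval of length $O(\kappa^k)$, uniformly over cylinders. Given any past, class $1$ has probability at most $2p_1$. So with probability tending to one, at most $3p_1(k+1)$ of the classes $\tau_{-k},\dots,\tau_0$ equal $1$. There are at most $2^{(k+1)H(3p_1)}$ such words. By \eqref{eq:entropy}, the corresponding intervals have total length tending to zero. The $\nu_P$-measure of their complement also tends to zero.
\end{proof}

\begin{lem}\label{lem:support}
If $\U$ is small enough, then $0$ belongs to the support of $\nu_P$ for every $P\in\U$.
\end{lem}

\begin{proof}
Let $J_1=[-1/48,1/6]$, $J_0=-J_1$, and $\xi=1/400$. Both sets $\varphi_\tau^{-1}(J_\tau)$ lie in $[-5/32,5/32]$. Each point of this interval has its $1/96$-neighborhood contained in $J_0$ or in $J_1$.

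Let $\Psi_\tau$ be the set of functions $\psi$ on $A_\tau$ such that $\|\psi-(s-y)\|_\infty\le\xi$ for some $y\in J_\tau$. Each of these functions takes both signs. We claim that the following holds for all $P$ near $P^\circ$. For every $\psi\in\Psi_\tau$ there is a class $A_\sigma$ on which
\[
x\longmapsto\sum_{x'\in A_\tau}P(x,x')\psi(x')
\]
is a positive multiple of a member of $\Psi_\sigma$.

First let $P=P^\circ$. Put $y'=\varphi_\tau^{-1}(y)$, and choose $\sigma$ so that $J_\sigma$ contains the $1/96$-neighborhood of $y'$. By \eqref{eq:sdyn}, the displayed function multiplied by $3/(2p_\tau)$ equals $s-y'$ plus an error of modulus at most $3\xi/2$. On $A_\sigma$ this error is affine in $s$. It therefore equals $us+u'$ with $|u|,|u'|\le3\xi/2$. Dividing by $1+u$, we obtain exactly $s-y''$, where
\[
|y''-y'|=\frac{|u'+uy'|}{1+u}<\frac1{96}.
\]
So $y''\in J_\sigma$. If $P^\circ$ is replaced by a sufficiently close $P$, the normalized function changes by at most $\xi$, uniformly in $\psi$. This proves the claim.

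We have $P^\circ g=2\delta s$. Hence, for $P$ near $P^\circ$, the restriction of $Pg/(2\delta)$ to $A_1$ belongs to $\Psi_1$. Starting from this function and iterating the claim, we find classes $\sigma_0=1,\sigma_1,\sigma_2,\dots$ such that, for every $k$, the function
\[
x\longmapsto E\big[g(X_1)1_{\{\tau_{-j}=\sigma_j,\ 0\le j<k\}}\,\big|\,X_{-k}=x\big]
\]
takes both signs on $A_{\sigma_k}$. Thus on the cylinder $\{\tau_{-j}=\sigma_j,\ 0\le j\le k\}$, the numbers $\pi^xg$ take both signs. By \eqref{eq:diam}, $|\pi g|\le2\kappa^k$ on this cylinder. The cylinder has positive probability and $k$ is arbitrary, so the lemma follows.
\end{proof}

Next we construct curves of sources along which $D_2$ is determined by $\nu_P$. Let $1_\sbb$ be the indicator column vector of $\sbb$, and put
\[
\bS_\theta=I+\theta\,1_\sbb\,g^{\mathsf T},\qquad P_\theta=\bS_{-\theta}P\bS_\theta .
\]
The entries of $g$ sum to zero and $g^{\mathsf T}1_\sbb=0$. Hence $\bS_\theta$ has unit row sums and $\bS_\theta\bS_{\theta'}=\bS_{\theta+\theta'}$. Also, $\bS_\theta$ commutes with the diagonal projections $E_0,E_1$ onto the two classes.

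\begin{lem}\label{lem:curve}
Let $P\in\U$, and let $\mathcal I\ni0$ be an open interval on which $P_\theta\in\U$. Then $\theta\mapsto D_2(P_\theta)$ is strictly concave on $\mathcal I$, and its right derivative has derivative zero almost everywhere.
\end{lem}

\begin{proof}
Under $P$, the joint probabilities of a class word $w_1\cdots w_k$ and the next symbol form the vector $u_w=\pi^*E_{w_1}P\cdots E_{w_k}P$. The invariant distribution of $P_\theta$ is $\pi^*\bS_\theta$. So the corresponding vector under $P_\theta$ is $u_w\bS_\theta$, which has the same total mass. Therefore the class process has the same law under $P_\theta$, and $\pi$ is replaced by $\pi\bS_\theta$.

This replacement leaves $\pi(\sa_0)$, $\pi(\sa_1)$, and $\pi(\sbb)$ unchanged, and it turns $\pi g$ into $\pi g+2\theta\pi(\sbb)$. Thus $Y$ becomes $Y-\theta$, and \eqref{eq:Dtwo} gives
\[
D_2(P_\theta)=\text{const}-\int|\theta-y|\,\nu_P(dy),\qquad\theta\in\mathcal I .
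\]
The distributional second derivative of this function is $-2\nu_P$, which is singular by Lemma~\ref{lem:sing}. Lemma~\ref{lem:support}, applied to $P_\theta$, shows that each $\theta\in\mathcal I$ is in the support of $\nu_P$. This gives strict concavity.
\end{proof}

Part (i) follows, since a twice continuously differentiable function whose second derivative vanishes almost everywhere is affine.

For (ii), let $\mathcal E=\{P\in\U:F(P)=D_2(P)\}$, which is a Borel set. Let $P$ be any matrix with unit row sums. The set $\{\theta:P_\theta\in\U\}$ is a countable union of open intervals. Since $(P_\theta)_{\theta'}=P_{\theta+\theta'}$, Lemma~\ref{lem:curve} applies on each of them. By Lemma~\ref{lem:agree} in the Appendix, $\{\theta:P_\theta\in\mathcal E\}$ is a null set. Fubini's theorem now shows that $\{P:P_\theta\in\mathcal E\}$ is null for almost every $\theta$. The map $P\mapsto P_\theta$ is an invertible affine transformation, so $\mathcal E$ is null.

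Part (iii) follows from (ii), because there are only countably many formulas with computable constants. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:undec}}

A \emph{weighted automaton} of dimension $d$ consists of a row vector $\mathbf u$, two $d\times d$ matrices $W_0,W_1$, and a column vector $\mathbf v$, all with integer entries. It assigns to a binary word $w$ of length $|w|=k$ the value
\[
\Lambda(w)=\mathbf uW_{w_1}\cdots W_{w_k}\mathbf v.
\]
Let $\mathcal C$ be the code that sends $\tau_t$, decodes $1$ as $\sbb_+$, and decodes $0$ as $\sa_{\tau_{t-1}}$. Write $D_{\mathcal C}(P)$ for its average distortion.

\begin{lem}\label{lem:embed}
Suppose that no word in the support of $\Lambda$ is a proper suffix of another. From the automaton one can compute a positive rational stochastic matrix $P$ of size $64d+4$, an integer $b\ge2$, and a rational $\omega>0$ such that
\[
D_2(P)=D_{\mathcal C}(P)-\omega\sum_{w:\,\Lambda(w)<0}b^{-|w|}\,|\Lambda(w)| .
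\]
\end{lem}

\begin{proof}
Choose a positive integer $\ell$ such that all entries of the automaton have modulus at most $\ell/2$. In Section~\ref{sec:two}, take $p_0=p_1=1/2$, $h=1/16$, $\epsilon=1/(5d)$, and $\sH=\{1,\dots,d\}\times\{\pm1\}$. Define
\[
\Gamma_\tau\big((j,s),(j',s')\big)=\frac{1+ss'W_\tau(j,j')/\ell}{2d},\qquad
m_*(j,s)=\frac{1+s\mathbf u_j/\ell}{2d},\qquad f(j,s)=\frac{s\mathbf v_j}{\ell}.
\]
Let $P$ be the resulting matrix \eqref{eq:P0}. For a probability vector $m$ on $\sH$, put $z(m)_j=m(j,1)-m(j,-1)$. Then
\[
z(m\Gamma_\tau)=\frac{z(m)W_\tau}{\ell d},\qquad z(m_*)=\frac{\mathbf u}{\ell d},\qquad mf=\frac{z(m)\mathbf v}{\ell}.
\]
Since $\rho_0=\rho_1=1/2$, the recursion \eqref{eq:mrec} becomes
\[
z(m^{(t)})=\lambda\big(\mathbf u+z(m^{(t-1)})W_{\tau_t}\big),\qquad\lambda=\frac1{2\ell d}.
\]
The matrices $\lambda W_\tau$ have absolute row and column sums at most $1/4$. We may therefore iterate to obtain
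\[
m^{(0)}f=\frac{\lambda}{\ell}\sum_{k=0}^\infty\lambda^k\Lambda(\tau_{-k+1}\cdots\tau_0).
\]
By the suffix assumption, at most one term of this series is nonzero. The $\tau_t$ are fair independent bits. With $b=2/\lambda=4\ell d$, equation \eqref{eq:Dm} thus gives
\[
D_2(P)=\frac{11}{16}-\frac{\delta\lambda}{\ell}\sum_wb^{-|w|}|\Lambda(w)| .
\]
The distortion of $\mathcal C$ is $11/16-\delta E[m^{(0)}f]$, which is the same expression without absolute values. Subtracting proves the lemma with $\omega=2\delta\lambda/\ell$.
\end{proof}

By fact (F4), there is an integer polynomial $\Phi$ such that machine $i$ halts if and only if $\Phi(i,k_1,\dots,k_{r-2})=0$ has a solution in nonnegative integers. Consider the words
\begin{equation}\label{eq:words}
w=00\,1^{k_1+1}\,0\,1^{k_2+1}\,0\cdots0\,1^{k_r+1},\qquad k_1,\dots,k_r\ge0 .
\end{equation}
They have length $|w|=k_1+\dots+k_r+2r+1$. Each contains $00$ only at its beginning, so none is a proper suffix of another. On these words define
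\[
\Lambda_i(w)=2\Big(\Phi(i,k_1,\dots,k_{r-2})^2+\big(|w|-2^{k_r}\big)^2\Big)-1 ,
\]
and let $\Lambda_i=0$ on all other words.

After expansion, $\Lambda_i$ is a linear combination of a fixed finite list of products $\prod_jk_j^{d_j}c_j^{k_j}$, where $c_j\in\{1,2,4\}$. The coefficients are integer polynomials in $i$. Each product, viewed as a function on the words \eqref{eq:words}, is computed by a weighted automaton, by fact (F5). Taking a direct sum gives an automaton for $\Lambda_i$ whose dimension does not depend on $i$. Let $P_i$ be the matrix provided by Lemma~\ref{lem:embed}.

The only possible negative value of $\Lambda_i$ is $-1$. It occurs exactly when $\Phi=0$ and $|w|=2^{k_r}$. The exponent $k_{r-1}$ is then determined by the other exponents. Consequently,
\[
D_2(P_i)=D_{\mathcal C}(P_i)-\omega\,\Xi,\qquad\Xi=\sum_{k\ge0}N_k\,b^{-2^k},
\]
where $N_k$ counts the solutions of $\Phi(i,k_1,\dots,k_{r-2})=0$ that satisfy
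\[
k_1+\dots+k_{r-2}+k+2r+1\le2^k.
\]

If the machine does not halt, then $\Xi=0$, which proves (i). If it halts, then $1\le N_k\le2^{kr}$ for all large $k$. Truncating the series after its $k$th term gives an integer $u_k$ with
\[
0<\Xi-\frac{u_k}{b^{2^k}}\le\sum_{j>k}2^{jr}b^{-2^j}<b^{-\frac32\cdot2^k}
\]
for all large $k$. By Ridout's theorem (F6), $\Xi$ is transcendental, and hence so is $D_2(P_i)$. Every finite state code has rational distortion for $P_i$, so none is optimal. This proves (ii). \hfill$\square$

\section{Zero Delay Coding over a Noisy Channel}\label{sec:noisy}

Now let $q_t$ pass through an $M$-ary symmetric memoryless channel with error probability $\chi$. Let $D^{\rm fb}_M(P,\chi)$ and $D^{\rm nf}_M(P,\chi)$ be the optimal average distortions with and without noiseless feedback. Theorem~\ref{thm:all} carries over even when the noiseless channel is excluded from the parameter range.

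\begin{cor}
Let $n>M\ge2$. Neither $D^{\rm fb}_M$ nor $D^{\rm nf}_M$ is given by a finite-letter formula in $(P,\chi)$ on the set where $P$ is positive and $0<\chi<1/2$.
\end{cor}

\begin{proof}
A noisy channel with feedback can be simulated over the noiseless channel using shared randomness, which does not reduce $V_T$. Conversely, an optimal noiseless code of length $T$ can be repeated over the noisy channel, and each block is corrupted with probability at most $T\chi$. Hence
\[
D_M(P)\le D_M^{\rm fb}(P,\chi)\le D_M^{\rm nf}(P,\chi)\le V_T(\pi^*)/T+T\chi .
\]
So both functions tend to $D_M(P)$ as $\chi\downarrow0$. By (F1), a formula for either would yield one for $D_M$, contrary to Theorem~\ref{thm:all}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The optimal zero delay distortion of a Markov source is a continuous and computable function of the transition matrix, but it has no finite-letter description for any nontrivial pair of alphabet sizes. On an open set of sources, all such descriptions fail almost everywhere, and exact optimality of even a two-state code is undecidable. The belief dependent codes of \cite{WLY} therefore cannot in general be replaced by finite state codes without loss. Near optimality, as pursued in \cite{CLY,CAY}, is the most that a general finite state design can offer.

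The alphabets in Theorems~\ref{thm:ae} and \ref{thm:undec} are large, and we have not tried to reduce them. It would be interesting to know the least sizes for which these theorems hold. In particular, we do not know whether almost every ternary source has an optimal finite state code. Our results also leave room for formulas for special families, such as symmetric Markov sources, and they do not determine the complexity of approximating $D_M(P)$.

\appendix[Definable Functions and Other Tools]

A subset of $\R^k$ is \emph{definable} if it is described by a first order statement of the kind allowed in Definition~\ref{def:formula}. A function is definable if its graph is. We use the following facts.

\begin{itemize}
\item[(F1)] Compositions, derivatives, and pointwise limits along a real parameter of definable functions are definable. This is immediate, since their usual definitions are first order.

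\item[(F2)] Every definable subset of $\R$ is a finite union of points and intervals (Wilkie \cite{Wil}).

\item[(F3)] Definable sets are Borel, and a definable function on an interval is twice continuously differentiable outside a finite set. These follow from (F2) and cell decomposition \cite[Chapters~3 and~7]{vdD}.

\item[(F4)] For every recursively enumerable set of nonnegative integers there is an integer polynomial $\Phi$ such that $i$ is in the set if and only if $\Phi(i,k_1,\dots,k_m)=0$ for some nonnegative integers $k_1,\dots,k_m$ (Davis, Putnam, Robinson, and Matiyasevich; see \cite{Mat}).

\item[(F5)] The functions on words computed by weighted automata are closed under integer linear combinations and under the product $(\Lambda\Lambda')(w)=\sum_{w=w'w''}\Lambda(w')\Lambda'(w'')$. They include the indicator of any single word. For nonnegative integers $c,d$, they also include the function equal to $k^dc^k$ on $1^k$ and to zero elsewhere; see \cite{BR}.

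\item[(F6)] If $\Xi$ is a real algebraic number, $b\ge2$ is an integer, and $\epsilon>0$, then $0<|\Xi-u/b^N|<b^{-(1+\epsilon)N}$ holds for only finitely many pairs of integers $(u,N)$ with $N\ge1$ (Ridout \cite{Rid}).
\end{itemize}

\begin{lem}\label{lem:agree}
Let $\phi$ be strictly concave on an open interval, and suppose its right derivative $\phi'_+$ has derivative zero almost everywhere. If $F$ is definable, then $\{\theta:F(\theta)=\phi(\theta)\}$ has measure zero.
\end{lem}

\begin{proof}
Suppose not. By (F2) and (F3), there is an open interval on which $F$ is twice continuously differentiable and in which the set $E=\{F=\phi\}$ has positive measure. All but countably many points of $E$ are accumulation points of $E$ at which $\phi$ is differentiable. On the set $E_1$ of these points, $F'=\phi'_+$.

Almost every point of $E_1$ is an accumulation point of $E_1$ at which $\phi'_+$ has derivative zero. At such points $F''=0$. By (F1) and (F2), the set $\{F''=0\}$ is a finite union of points and intervals. So $F$ is affine on an interval that contains infinitely many points of $E$. But a strictly concave function meets an affine function at most twice.
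\end{proof}

\begin{thebibliography}{99}

\bibitem{WLY} R.~G. Wood, T.~Linder, and S.~Y\"uksel, ``Optimal zero delay coding of Markov sources: Stationary and finite memory codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1606.09135.

\bibitem{Wit} H.~S. Witsenhausen, ``On the structure of real-time source coders,'' \emph{Bell Syst. Tech. J.}, vol.~58, 1979.

\bibitem{WV} J.~C. Walrand and P.~Varaiya, ``Optimal causal coding-decoding problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{LY} T.~Linder and S.~Y\"uksel, ``On optimal zero-delay coding of vector Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{GS} N.~T. Gaarder and D.~Slepian, ``On optimal finite-state digital transmission systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.

\bibitem{CLY} L.~Cregg, T.~Linder, and S.~Y\"uksel, ``Reinforcement learning for near-optimal design of zero-delay codes for Markov sources,'' arXiv:2311.12609.

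\bibitem{CAY} L.~Cregg, F.~Alajaji, and S.~Y\"uksel, ``Sliding window codes: Near-optimality and Q-learning for zero-delay coding,'' arXiv:2310.06742.

\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Commun.}, vol.~9, 2018.

\bibitem{BSP} H.~Boche, R.~F. Schaefer, and H.~V. Poor, ``Shannon meets Turing: Non-computability and non-approximability of the finite state channel capacity,'' arXiv:2008.13270.

\bibitem{GBSP} A.~Grigorescu, H.~Boche, R.~F. Schaefer, and H.~V. Poor, ``Capacity of finite state channels with feedback: Algorithmic and optimization theoretic properties,'' arXiv:2201.11639.

\bibitem{Aga} M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977.

\bibitem{Maj} A.~Majumdar, ``Shannon meets G\"odel-Tarski-L\"ob: Undecidability of Shannon feedback capacity for finite-state channels,'' arXiv:2603.17317.

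\bibitem{Li} C.~T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324.

\bibitem{Wil} A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, 1996.

\bibitem{ZAS} J.~Zhong, M.~Assaad, and S.~Sreekumar, ``Information bottleneck under perfect privacy,'' arXiv:2608.11003.

\bibitem{MHC} O.~Madani, S.~Hanks, and A.~Condon, ``On the undecidability of probabilistic planning and related stochastic optimization problems,'' \emph{Artif. Intell.}, vol.~147, 2003.

\bibitem{Kie} S.~Kiefer, ``On computing the total variation distance of hidden Markov models,'' arXiv:1804.06170.

\bibitem{CK} T.~Chen and S.~Kiefer, ``On the total variation distance of labelled Markov chains,'' arXiv:1405.2852.

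\bibitem{Tur} P.~Turakainen, ``Generalized automata and stochastic languages,'' \emph{Proc. Amer. Math. Soc.}, vol.~21, 1969.

\bibitem{SS} A.~Salomaa and M.~Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{Bla} D.~Blackwell, ``The entropy of functions of finite-state Markov chains,'' in \emph{Trans. First Prague Conf. Information Theory}, 1957.

\bibitem{BPS} B.~B\'ar\'any, M.~Pollicott, and K.~Simon, ``Stationary measures for projective transformations: The Blackwell and Furstenberg measures,'' \emph{J. Stat. Phys.}, vol.~148, 2012.

\bibitem{IAK} H.~Ito, S.~Amari, and K.~Kobayashi, ``Identifiability of hidden Markov information sources and their minimum degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, 1992.

\bibitem{BD} C.~Bonatti and L.~J. D\'iaz, ``Persistent nonhyperbolic transitive diffeomorphisms,'' \emph{Ann. of Math.}, vol.~143, 1996.

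\bibitem{HM} G.~Han and B.~Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.

\bibitem{Mat} Yu.~Matiyasevich, \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative Rational Series with Applications}. Cambridge Univ. Press, 2011.

\bibitem{Rid} D.~Ridout, ``Rational approximations to algebraic numbers,'' \emph{Mathematika}, vol.~4, 1957.

\end{thebibliography}

\end{document}
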